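# A short proof of the convergence theorem for interacting vertex-reinforced random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prado and Rosales proved that the occupation measure of interacting vertex-reinforced random walks on complete subgraphs accumulates only at fixed points of the transition map, and that it converges when certain determinants are nonzero. We prove their theorem in full in about a page, using a sign check and two telescoping sums. The proof needs no differential equation, chain recurrence, spectral gap or martingale convergence theorem. A separate elementary argument shows that the occupation measure converges for all parameter values, which answers a question they left open.

## 1. The theorem

### The model

Let $V^1,\dots,V^m$ be nonempty finite sets. Put $d^i=|V^i|$, $d=\sum_i d^i$ and $I_v=\{i: v\in V^i\}$. Let $D\subset\mathbb R^d$ be the set of $x=(x^1,\dots,x^m)$ in which each block $x^i$ is a probability vector on $V^i$.

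The parameters are $\alpha>0$ and real numbers $\eta^i_v$, $\rho^{ij}_v$ (for $i,j\in I_v$) such that
$$
\rho_v^{ij}=\rho_v^{ji},\qquad \eta_v^i>\sum_{j\in I_v:\ \rho_v^{ij}<0}|\rho_v^{ij}| .
$$
Define
$$
h_v^i(x)=\eta_v^i+\sum_{j\in I_v}\rho_v^{ij}x_v^j,
\qquad
\pi_v^i(x)=\frac{x_v^i\,h_v^i(x)^\alpha}{\sum_{w\in V^i}x_w^i\,h_w^i(x)^\alpha}.
$$
The conditions on the parameters imply that $h(x)=\eta+Bx$ for a symmetric matrix $B$, and that every $h^i_v$ is positive on $D$.

For each $i$, the walk $W^i$ takes values in $V^i$. Let $(\mathcal F_n)$ be the filtration generated by all the walks. Their occupation measure and transition rule are
$$
X_v^i(n)=\frac{1+\#\{1\le k\le n: W^i(k)=v\}}{d^i+n},
\qquad
\mathbb P\big(W^i(n+1)=v\mid\mathcal F_n\big)=\pi_v^i(X(n)).
$$
Let $\mathfrak L$ be the set of accumulation points of $(X(n))$, and let $\operatorname{Fix}(\pi)=\{x\in D:\pi(x)=x\}$.

For $S=(S^1,\dots,S^m)$ with $S^i\subset V^i$, consider the linear system
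$$
h_v^i(x)=h_w^i(x)\ \ (v,w\in S^i),\qquad
\sum_{v\in S^i}x_v^i=1,\qquad
x_u^i=0\ \ (u\in V^i\setminus S^i),
\tag{1}
$$
for $i=1,\dots,m$. Let $D(S)$ be the set of its solutions with $x^i_v>0$ whenever $v\in S^i$.

If some $S^i$ is empty, there are no solutions. Otherwise, fixing one $w$ in each $S^i$ turns (1) into an equivalent system of $d$ equations in $d$ unknowns. Call its matrix $R_\rho(S)$.

**Theorem 1** (Prado and Rosales [1, Theorem 1]).

1. $\operatorname{Fix}(\pi)=\bigcup_S D(S)$, a finite union of connected sets.
2. $\operatorname{Fix}(\pi)\neq\varnothing$.
3. Almost surely, $\mathfrak L$ is connected.
4. Almost surely, $\mathfrak L\subset\operatorname{Fix}(\pi)$.
5. If all the matrices $R_\rho(S)$ have nonzero determinant, then $\operatorname{Fix}(\pi)$ is finite and $\sum_{x\in\operatorname{Fix}(\pi)}\mathbb P(X(n)\to x)=1$.

### Previous proofs

The substance of the theorem is part 4. The only proof I know is the one in [1], which has five ingredients:

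- a noise condition, verified by martingale convergence;
- Benaïm's theorem that the limit set is chain recurrent for the flow of $\dot x=\pi(x)-x$ [2, Theorem 1.2];
- a strict Lyapunov function, verified using rate matrices and a spectral-gap inequality from [3];
- a proof that this function takes finitely many values on $\operatorname{Fix}(\pi)$;
- a result [2, Proposition 3.2] that then locates the chain recurrent set.

The 2026 papers [4, 5] address the noise condition of the same method for more general walks.

For a related model with one walk, Pemantle [6] proved the analogous statement without chain recurrence. He used a Doob decomposition of the potential and an analysis of crossings between nested neighbourhoods of the components of the critical set. Direct martingale arguments are also well known for unconstrained stochastic gradient methods [7, 8].

### What is new

Section 2 proves Theorem 1 from first principles. The third ingredient above becomes a termwise sign check, and the other four are not needed. The only probabilistic tools are the tower property and monotone convergence.

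The potential, up to sign, and the normalisation $\lambda^i$ below already occur in [1], following [3, 6]. The outline of Steps 2 and 3 comes from stochastic optimisation. Bottou [7] likewise shows that a dissipation term is summable against the step sizes, then that it converges, and concludes that its limit is zero. The fact about sequences proved in Step 3 is also in [9]. The contribution is to see that these elementary pieces suffice here, including on the boundary of $D$.

Section 3 is not needed for Theorem 1. It removes the determinant hypothesis from the convergence statement in part 5.

**Theorem 2.** For every admissible choice of parameters, $X(n)$ converges almost surely to a random point of $\operatorname{Fix}(\pi)$.

Convergence to a single point of a continuum of fixed points is stated as an open question in [1, Section 2]. To my knowledge, Theorem 2 is new.

## 2. Proof of Theorem 1

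Throughout, $n\ge1$. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on the model and may change from line to line.

Put $F(x)=\pi(x)-x$ and $\lambda^i(x)=\big(\sum_w x_w^i\,h_w^i(x)^\alpha\big)^{1/\alpha}$. Then
$$
F_v^i=x_v^i\Big[\big(h_v^i/\lambda^i\big)^\alpha-1\Big].
\tag{2}
$$

### Part 4

**Step 1: a sign check.** Let $g(x)=h(x)\cdot F(x)$. Each block of $F$ sums to zero, so
$$
g=\sum_{i,v}\big(h_v^i-\lambda^i\big)F_v^i .
\tag{3}
$$
By (2), whenever $F_v^i\neq0$, the factor $h_v^i-\lambda^i$ is nonzero and has the same sign as $F_v^i$. Hence $g\geq0$ on $D$, and $g$ vanishes only on $\operatorname{Fix}(\pi)$. As $g$ is continuous, it suffices to show that $g_n:=g(X(n))\to0$ almost surely.

**Step 2: the first telescoping sum.** Let $\Delta_n=X(n+1)-X(n)$. Its $(i,v)$ coordinate is
$$
\frac{\mathbf 1\{W^i(n+1)=v\}-X_v^i(n)}{n+1+d^i}.
$$
Therefore
$$
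\Delta_n=O(1/n),\qquad
\mathbb E[\Delta_n\mid\mathcal F_n]=\frac{F(X(n))}{n}+O(n^{-2}).
\tag{4}
$$
Let $Q(x)=\eta\cdot x+\frac12\,x\cdot Bx$ and $Q_n=Q(X(n))$. Since $B$ is symmetric,
$$
Q(y)-Q(x)=h(x)\cdot(y-x)+\tfrac12\,(y-x)\cdot B(y-x).
\tag{5}
$$
Together, (4) and (5) give
$$
\mathbb E[Q_{n+1}-Q_n\mid\mathcal F_n]=\frac{g_n}{n}+O(n^{-2}).
\tag{6}
$$
Take expectations and sum over $n$. The left side telescopes, and $Q$ is bounded on $D$. Since $g_n\ge 0$, we obtain $\mathbb E\sum_n g_n/n<\infty$. Hence
$$
\sum_n \frac{g_n}{n}<\infty\qquad\text{almost surely.}
\tag{7}
$$

**Step 3: the second telescoping sum.** The function $g$ is smooth near the compact convex set $D$, so it is Lipschitz on $D$. Thus $g_{n+1}=g_n+O(1/n)$. Squaring gives
$$
|g_{n+1}^2-g_n^2|\le C\Big(\frac{g_n}{n}+\frac1{n^2}\Big).
$$
By (7), the right side is almost surely summable. So $g_n^2$ converges, and hence so does $g_n$. A positive limit would contradict (7), because $\sum 1/n=\infty$. Therefore $g_n\to0$ almost surely, which proves part 4.

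### The other parts

**Part 1.** By (2), a point $x\in D$ is fixed if and only if, for each $i$, we have $h^i_v(x)=\lambda^i(x)$ for all $v$ in the support of $x^i$. This holds if and only if $v\mapsto h_v^i(x)$ is constant on that support, since such a constant equals $\lambda^i(x)$ by the definition of $\lambda^i$. So $D(S)$ is exactly the set of fixed points with supports $S^1,\dots,S^m$. It is defined by linear equations and inequalities, so it is convex and hence connected.

**Part 2.** If every $x^i$ is a point mass, then $\pi(x)=x$.

**Part 3.** Suppose that the compact set $\mathfrak L$ is the union of two nonempty compact sets at distance $3\varepsilon>0$. By compactness of $D$, for all large $n$ the point $X(n)$ is within $\varepsilon$ of one of them. Also $|\Delta_n|<\varepsilon$ for all large $n$. So the sequence eventually stays near only one of the two sets, although it accumulates at both. This is a contradiction.

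**Part 5.** Under the hypothesis, each $D(S)$ has at most one point, so $\operatorname{Fix}(\pi)$ is finite. By parts 3 and 4, the nonempty set $\mathfrak L$ is almost surely finite and connected, and hence a single point. A sequence in a compact set with only one accumulation point converges to it. ∎

## 3. Convergence for all parameters

We strengthen (7) to $\sum_n\sqrt{g_n}/n<\infty$, which makes the drift of $X(n)$ absolutely summable.

The idea is Łojasiewicz's proof that bounded trajectories of analytic gradient flows have finite length. It has been applied to stochastic gradient methods in [10, 11, 12]. For dynamics like ours, Benaïm [3] used it in the interior of the simplex, and noted that the angle condition he needed fails on the boundary.

Because $Q$ is quadratic, we can prove a suitable inequality on all of $D$ by linear algebra. See [13, 14] for related derivations of Łojasiewicz inequalities from error bounds. No result from these papers is used below.

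**Lemma 3.** There is a finite nonempty set $\Gamma\subset\mathbb R$ such that, for all $x\in D$,
$$
|F(x)|\le C\,g(x)^{1/2},\qquad
\operatorname{dist}(Q(x),\Gamma)\le C\,g(x)^{2/3}.
$$

*Proof.* Write $a=(i,v)$ for a coordinate, and put $r_a=h_v^i(x)-\lambda^i(x)$. All the numbers $h_v^i(x)$ and $\lambda^i(x)$ lie in a fixed compact subinterval of $(0,\infty)$. By (2) and the mean value theorem, $F_a=k_ax_ar_a$, where $k_a$ lies between two positive constants. Then (3) reads $g=\sum_a k_ax_ar_a^2$, so
$$
x_ar_a^2\le Cg\qquad\text{for every }a.
\tag{8}
$$
Since $F_a^2\le Cx_ar_a^2$, the first inequality follows.

*The set $\Gamma$.* Let $Z_S\subset\mathbb R^d$ be the set of all solutions of (1), with no sign constraint. Take $y,z\in Z_S$. Each block $y^i-z^i$ is supported on $S^i$ and sums to zero, while $h^i(y)$ and $h^i(z)$ are constant on $S^i$. So (5) gives
$$
Q(y)-Q(z)=\tfrac12\big(h(y)+h(z)\big)\cdot(y-z)=0 .
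$$
Hence $\Gamma=\bigcup_S Q(Z_S)$ is finite. It is nonempty by parts 1 and 2 of Theorem 1.

*Approximate solutions.* If $x$ satisfies the equations (1) with a sufficiently small error $\varepsilon$, then it lies within $C\varepsilon$ of a point of $Z_S$. To see this, write the system as $Mx=b$.

- If $b$ is outside the range of $M$, then $|Mx-b|$ is bounded below by a positive constant, so small errors cannot occur.
- Otherwise, take $z=x-M^+(Mx-b)\in Z_S$, where $M^+$ is a fixed linear right inverse of $M$ on its range.

The constants are uniform because there are finitely many $S$.

*The second inequality.* Fix $x\in D$ and put $\delta=g(x)^{1/3}$. Since $Q$ is bounded on $D$, we may assume that $\delta$ is below a small fixed constant. Define $S$ by $S^i=\{v:x_v^i>\delta\}$, and regard it as a set of coordinates. By (8),
$$
|r_a|\le C\delta\quad(a\in S),\qquad
x_a|r_a|=\sqrt{x_a}\,\sqrt{x_ar_a^2}\le C\delta^2\quad(a\notin S).
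$$
The first bound, together with $x_a\le\delta$ for $a\notin S$, shows that $x$ satisfies (1) with error $O(\delta)$. Choose $z\in Z_S$ with $|z-x|\le C\delta$.

Each block of $z-x$ sums to zero, so $h(x)\cdot(z-x)=r\cdot(z-x)$. By (5),
$$
Q(z)-Q(x)=\sum_{a\in S}r_a(z_a-x_a)-\sum_{a\notin S}r_ax_a+O(\delta^2)=O(\delta^2).
$$
Since $Q(z)\in\Gamma$ and $\delta^2=g(x)^{2/3}$, the lemma follows. ∎

*Proof of Theorem 2.* Write $Q(D)=[q_-,q_+]$. For $q$ in this interval, define
$$
w_n(q)=\big(\operatorname{dist}(q,\Gamma)+n^{-1/2}\big)^{-3/4},
\qquad
\psi_n(q)=\int_{q_-}^{q}w_n(t)\,dt .
$$
We repeat Step 2 with $\psi_n(Q_n)$ in place of $Q_n$.

As $\Gamma$ is finite, $\operatorname{dist}(\cdot,\Gamma)^{-3/4}$ is integrable on $[q_-,q_+]$. Hence
$$
0\le\psi_n\le\psi_{n+1}\le C .
$$
Also $w_n\le n^{3/8}$, and $w_n$ has Lipschitz constant at most $n^{7/8}$. Since $Q_{n+1}-Q_n=O(1/n)$,
$$
\psi_{n+1}(Q_{n+1})-\psi_n(Q_n)
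\ \ge\ \psi_n(Q_{n+1})-\psi_n(Q_n)
\ \ge\ w_n(Q_n)\,(Q_{n+1}-Q_n)-Cn^{-9/8}.
$$
By (6), it follows that
$$
\mathbb E\big[\psi_{n+1}(Q_{n+1})-\psi_n(Q_n)\mid\mathcal F_n\big]
\ \ge\ \frac{w_n(Q_n)\,g_n}{n}-Cn^{-9/8}.
\tag{9}
$$
Lemma 3 gives $1/w_n(Q_n)\le C\big(\sqrt{g_n}+n^{-3/8}\big)$. Using $s^2/(s+t)\ge s-t$ for $s\ge0$ and $t>0$, we get
$$
w_n(Q_n)\,g_n\ \ge\ c\big(\sqrt{g_n}-n^{-3/8}\big).
$$
Insert this in (9), take expectations and sum over $n$. The left side telescopes and stays bounded, and the error terms are summable. Therefore
$$
\mathbb E\sum_n\frac{\sqrt{g_n}}{n}<\infty .
$$

By (4) and the first inequality of Lemma 3, the series $\sum_n\mathbb E[\Delta_n\mid\mathcal F_n]$ converges absolutely almost surely. The partial sums of $\sum_n\big(\Delta_n-\mathbb E[\Delta_n\mid\mathcal F_n]\big)$ form a martingale with increments $O(1/n)$. This martingale is bounded in $L^2$, so it converges almost surely by Doob's theorem.

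Adding the two series shows that $X(n)$ converges almost surely. Its limit lies in $\operatorname{Fix}(\pi)$ by part 4 of Theorem 1. ∎

**Remark.** In [1] the walks are assumed to move independently given $\mathcal F_n$. Neither proof uses this assumption, or the fact that walks interact only at shared vertices. Both theorems hold whenever $h(x)=\eta+Bx$ has positive coordinates on $D$ and $B$ is symmetric.

## References

[1] F. P. A. Prado and R. A. Rosales, *Interacting vertex reinforced random walks on complete sub-graphs*, arXiv:2508.15992 (2025).

[2] M. Benaïm, *A dynamical system approach to stochastic approximations*, SIAM J. Control Optim. 34 (1996), 437–472.

[3] M. Benaïm, *On gradient like properties of population games, learning models and self reinforced processes*, arXiv:1409.4091.

[4] F. P. A. Prado and R. A. Rosales, *The Clark–Kushner condition for interacting reinforced random walks on finite graphs*, arXiv:2606.05377 (2026).

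[5] M. G. Coelho and F. P. A. Prado, *Reinforced random walks with geometric inter-transition times*, arXiv:2606.05386 (2026).

[6] R. Pemantle, *Vertex-reinforced random walk*, Probab. Theory Related Fields 92 (1992), 117–136.

[7] L. Bottou, *Online learning and stochastic approximations*, in On-line Learning in Neural Networks, Cambridge University Press, 1998.

[8] D. P. Bertsekas and J. N. Tsitsiklis, *Gradient convergence in gradient methods with errors*, SIAM J. Optim. 10 (2000), 627–642.

[9] Ya. I. Alber, A. N. Iusem and M. V. Solodov, *On the projected subgradient method for nonsmooth convex optimization in a Hilbert space*, Math. Programming 81 (1998), 23–35.

[10] V. B. Tadić, *Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema*, arXiv:0907.1020.

[11] M. Benaïm, *On strict convergence of stochastic gradients*, arXiv:1610.03278.

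[12] S. Dereich and S. Kassing, *Convergence of stochastic gradient descent schemes for Łojasiewicz-landscapes*, arXiv:2102.09385.

[13] G. Li and T. K. Pong, *Calculus of the exponent of Kurdyka–Łojasiewicz inequality and its applications to linear convergence of first-order methods*, Found. Comput. Math. 18 (2018), 1199–1232.

[14] W. Ouyang, Y. Liu, T. K. Pong and H. Wang, *Kurdyka–Łojasiewicz exponent via Hadamard parametrization*, arXiv:2402.00377.
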